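\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ext}{E^n_{ext}}
\newcommand{\oP}{o_{\PP}(1)}
\newcommand{\tod}{\xrightarrow{(d)}}
\newcommand{\toP}{\xrightarrow{(\PP)}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{\textbf{The chase-escape dynamics on Erd\H{o}s--R\'enyi graphs:\\ critical curve, critical window and final state}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

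\begin{abstract}
In the chase-escape process, infected vertices spread to susceptible neighbors at rate $\lambda$ and recovered vertices spread to infected neighbors at rate $1$. On a large complete graph, Kortchemski proved that the probability that no vertex stays susceptible tends to $0$, $1/2$ or $1$ according as $\lambda<1$, $\lambda=1$ or $\lambda>1$. We determine the asymptotics of this probability on the Erd\H{o}s--R\'enyi graph $G(n,p)$, for all $p$. If $np\sim c\ln n$ with $c>1$, the critical value is $c\ln(c/(c-1))$. At $\lambda=1$ the probability is $1/(1+e^{\ln^2 n/(2np)})+o(1)$, so the limit $1/2$ holds if and only if $np\gg\ln^2n$. We describe the critical window and obtain limit laws for the final state. Spontaneous recoveries are allowed, so the results also contain the phase transition found by Junge and Rodr\'iguez. Finally, we show that when $np\to\infty$ the infection reaches all but $o(n)$ vertices for every $\lambda>0$, which answers a question of Bernstein, Hamblen, Junge and Reeves.
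\end{abstract}

\section*{Introduction}

The chase-escape process is an SIR (Susceptible/Infected/Recovered) dynamics in which recovery is itself contagious. It can also be read as a prey that colonizes empty sites while a predator pursues it. It was first analyzed on trees, by Kordzakhia \cite{Kord05} and Bordenave \cite{Bor14}.

Kortchemski \cite{Kor15} studied it on the complete graph, starting from one infected and one recovered vertex. His Theorem 1 states that the susceptible vertices die out with probability tending to $0$ if $\lambda<1$, to $1/2$ if $\lambda=1$, and to $1$ if $\lambda>1$. Junge and Rodr\'iguez \cite{JR25} replaced the initial recovered vertex by spontaneous recovery at rate $\alpha$, called \emph{conversion} in \cite{Bai25}, and found the same transition with $2^{-\alpha}$ in place of $1/2$. Both proofs use that on a complete graph the number of infected vertices factors out of all the jump rates. This fails on other graphs. Bernstein, Hamblen, Junge and Reeves \cite{BHJR22} obtained bounds for sparse configuration models. For $G(n,p)$ with $np\to\infty$, they left open whether the infection reaches even a positive fraction of the vertices for every $\lambda>0$, including for constant $p$. Simulations on such graphs appear in \cite{ALRR15}.

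Here we extend the phase transition of \cite{Kor15,JR25} from $p=1$ to every edge probability. To our knowledge, it had not been located on any non-complete Erd\H{o}s--R\'enyi graph.

\paragraph{The chase-escape process.} Let $G$ have the law $G(n,p)$, where $p=p_n\in(0,1]$, and write
$$d=np,\qquad \ell=\ln n.$$
Fix an integer $a\ge0$ and a real number $\alpha\geq 0$ with $\theta:=a+\alpha>0$. Initially $a$ vertices are recovered, one is infected and the others are susceptible, their labels being independent of $G$. Given $G$, three kinds of transitions occur:
\begin{itemize}
\item each infected vertex infects each of its susceptible neighbors at rate $\lambda$;
\item each recovered vertex makes each of its infected neighbors recover at rate $1$;
\item each infected vertex recovers spontaneously at rate $\alpha p$.
\end{itemize}
The model of \cite{Kor15} is $p=1$, $a=1$, $\alpha=0$, and that of \cite{JR25} is $p=1$, $a=0$.

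Let $S^{(n)},I^{(n)},R^{(n)}$ count the vertices of each type at the first time when there is no susceptible or no infected vertex (or in the limit of large times, if this never happens). Set $\ext=\{S^{(n)}=0\}$. Probabilities are taken over both the graph and the dynamics. Throughout, $W$ has the Gamma law with density $x^{\theta-1}e^{-x}/\Gamma(\theta)$, and $\cE$ is an independent exponential variable of mean $1$.

\paragraph{The critical value of $\lambda$.} Define
$$\lambda_c(c)=\begin{cases}\infty&\text{if } 0\le c\le1,\\ c\ln\frac{c}{c-1}&\text{if }1<c<\infty,\\ 1&\text{if }c=\infty,\end{cases}
\qquad\text{and, when }d>\ell,\qquad \lambda_n^*=\frac{d-1}{\ell}\,\ln\frac{d}{d-\ell}.$$
For $c\in(1,\infty]$, put $\kappa(c)=(1-1/c)\lambda_c(c)\in(0,1]$.

\begin{thm}\label{thm:critical}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $d/\ell\to c\in[0,\infty]$ and $\lambda>0$ is fixed, then
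$$\PP(\ext)\longrightarrow\begin{cases}0&\text{if }\lambda<\lambda_c(c),\\ 1&\text{if }\lambda>\lambda_c(c).\end{cases}$$
\item[(ii)] If $\lambda=1$, then for every sequence $(p_n)$,
$$\PP(\ext)=\Big(1+e^{\ell^2/(2d)}\Big)^{-\theta}+o(1).$$
\item[(iii)] If $d/\ell\to c\in(1,\infty]$ and $\lambda=\lambda_n^*+s_n/\ell$ with $s_n\to s\in\mathbb R$, then
$$\PP(\ext)\longrightarrow\EE\Big[\exp\Big(-e^{-(1-1/c)s}\,W^{\kappa(c)}\Big)\Big].$$
\end{enumerate}
\end{thm}

\noindent Some comments are in order.
\begin{enumerate}
\item[(i)] Taking $p=1$ gives \cite[Theorem 1]{Kor15} and \cite[Theorem 1]{JR25}. The two features of these theorems break down at different densities. The critical value $1$ persists exactly when $np\gg\ln n$, and the limit $2^{-\theta}$ at $\lambda=1$ persists exactly when $np\gg\ln^2n$.
\item[(ii)] If $np=c\ln n$ with $1<c<\infty$ and $\lambda=\lambda_c(c)$, then (iii) applies with $s=\lambda_c(c)/c$. The limit is $\EE[\exp(-e^{-\kappa(c)/c}W^{\kappa(c)})]$. For $\theta=1$ it tends to $1/e$ as $c\downarrow1$ and to $1/2$ as $c\to\infty$.
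\end{enumerate}

\paragraph{The number of remaining susceptible individuals.} Theorem \ref{thm:critical} comes from a single formula. We let $\lambda=\lambda_n$ depend on $n$ and assume that
\begin{equation}\label{H}\tag{H}
\liminf_{n\to\infty} d/\ell>0\qquad\text{and}\qquad \lambda\text{ stays in a compact subset of }(0,\infty).
\end{equation}
Set
$$\Phi(y)=d\big(1-e^{-\lambda y/(d-1)}\big),\qquad \mu_n=ne^{-\Phi(\ell)},\qquad \kappa_n=\lambda e^{-\lambda\ell/d}.$$
Under \eqref{H}, $\kappa_n$ also stays in a compact subset of $(0,\infty)$.

\begin{thm}\label{thm:S}
Under \eqref{H},
\begin{equation}\label{eq:formula}
\PP(\ext)=\EE\big[\exp(-\mu_nW^{\kappa_n})\big]+o(1).
\end{equation}
Suppose in addition that $\kappa_n\to\kappa$.
\begin{enumerate}
\item[(i)] If $\mu_n\to\infty$, then $S^{(n)}/\mu_n\tod W^\kappa$, and $I^{(n)}=0$ with probability tending to one.
\item[(ii)] If $\mu_n\to\mu\in[0,\infty)$, then $S^{(n)}$ converges in distribution to a Poisson variable with random mean $\mu W^\kappa$.
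\end{enumerate}
\end{thm}

\paragraph{The number of remaining recovered individuals.} The next result also describes $I^{(n)}=n-S^{(n)}-R^{(n)}$.

\begin{thm}\label{thm:R}
Suppose that $d/\ell\to c\in(1,\infty]$ and $\lambda_n\to\lambda_\infty\in(0,\infty)$. Put $\gamma=(1-1/c)\lambda_\infty$ and $r_n=n^{\lambda_n^*/\lambda_n}$.
\begin{enumerate}
\item[(i)] If $r_n/n\to0$, then $R^{(n)}/r_n\tod W\cE^{-1/\gamma}$.
\item[(ii)] If $r_n/n\to r\in(0,\infty]$, then $R^{(n)}/n\tod\min(1,rW\cE^{-1/\gamma})$.
\end{enumerate}
\end{thm}

For $p=1$, $a=1$, $\alpha=0$ and fixed $\lambda$, we have $\mu_n\sim n^{1-\lambda}$ and $r_n\sim n^{1/\lambda}$, and we recover Theorems 2 and 3 of \cite{Kor15}. We do not treat the moment asymptotics of \cite{Kor15,JR25}.

\paragraph{Slowly diverging degrees.} In \cite{BHJR22} the predator starts next to the prey. One vertex $o$ of $G$ is infected, the others are susceptible, an extra recovered vertex is joined to $o$ only, and $\alpha=0$. The following theorem settles the question on $G(n,p)$ asked in \cite[Section 1.3]{BHJR22}.

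\begin{thm}\label{thm:sparse}
With this initial condition, if $np\to\infty$ and $\lambda>0$ is fixed, then $S^{(n)}/n\toP0$.
\end{thm}

\paragraph{Techniques.} We look at the process in two filtrations. If only the history of the dynamics is observed, all susceptible vertices are subject to the same hazard, and its integral $\Lambda$ is an explicit function of the infectious periods. The survivors are then the vertices whose exponential thresholds exceed $\Lambda(\infty)$. If the graph is observed as well, the recovered set grows at a rate that can be read from expansion properties of $G$. When $d$ is of order $\ell$, this rate is needed up to a relative error $o(1/d)$. We reach that precision by following the size of the $2$-neighborhood of the recovered set.

Several ingredients are borrowed. The thresholds are those of Sellke \cite{Sel83}, and Poisson limits for the survivors of a severe epidemic go back to Daniels \cite{Dan67}; see also \cite{BB90}. Revealing a random graph along with an epidemic is a standard device, see for instance \cite{JLW14}. The variable $W$ is the terminal value of a Yule process, as in \cite{Kor15,JR25}. The growth rate $d-1$ that appears in $\Phi$ is the one known for first passage percolation on $G(n,p)$ \cite{BHH11}. Our proofs use only standard facts on counting processes and standard concentration inequalities.

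\section{Averaging over the graph and a common hazard}\label{sec:hazard}

From now on we divide all the rates by $d$. They become $\lambda/d$ and $1/d$ per edge and $\alpha/n$ per vertex. We also let the process run forever, which does not affect $S^{(n)}$. The sets of vertices of each type at time $t$ are $\cS(t),\cI(t),\cR(t)$, and their sizes are $S(t),I(t),R(t)$. We write $e(A,B)$ for the number of edges between $A$ and $B$, and $\Delta$ for the maximal degree. ``Whp'' means with probability tending to one, and $C$ is a constant independent of $n$ that may change from line to line.

\subsection{The graph given the history}

Let $\cF_t$ be generated by the transitions up to time $t$, together with the edge, if any, that carried each of them. Let $\cG_t$ be generated by $\cF_t$ and $G$. A pair of vertices is \emph{exposed} once it has carried a transition. For a pair $\{u,v\}$, whether or not it is an edge, set
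$$x_{uv}(t)=\frac\lambda d\,\big(\text{time in }[0,t]\text{ spent in state }\{S,I\}\big)+\frac1d\,\big(\text{time in }[0,t]\text{ spent in state }\{I,R\}\big).$$
Define
$$f(x)=\frac{pe^{-x}}{1-p+pe^{-x}},\qquad g(x)=\int_0^xf=-\ln(1-p+pe^{-x}).$$
We have $pe^{-x}\le f(x)\le p$. Since $f'=-f(1-f)$, we also have $p-f(x)\le g(x)$.

\begin{lem}\label{lem:bayes}
Let $T$ be a bounded $\cF$-stopping time. Given $\cF_T$, the edges of $G$ are independent. Exposed pairs are edges, and any other pair $\{u,v\}$ is an edge with probability $f(x_{uv}(T))$.
\end{lem}

\begin{proof}
Given $G$, the density of a history stopped at $T$ is the product of three factors: the indicator that all exposed pairs are edges, the product of $e^{-x_{uv}(T)}$ over the edges of $G$, and a factor that does not depend on $G$. This density and the law of $G$ both factorize over pairs, so Bayes' formula gives the result.
\end{proof}

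We shall use the following facts on counting processes (see \cite{Bre81}).
\begin{enumerate}
\item[(F1)] The $\cF$-intensity of a transition is the conditional expectation of its $\cG$-intensity given $\cF_t$.
\item[(F2)] If a compensator evaluated at a stopping time tends to $0$ in probability, then whp there is no jump up to that time (Lenglart's inequality).
\item[(F3)] On an enlarged probability space, the increments of a continuous compensator between successive jumps are i.i.d.\ exponential variables of mean $1$. If there is a last jump, the increment after it is at most the next such variable.
\item[(F4)] If the $\cG$-intensity of $R$ is at most $C(R+1)$, then $\EE[R(T+s)+1\mid\cG_T]\le e^{Cs}(R(T)+1)$ for every finite stopping time $T$ (Gr\"onwall's lemma).
\end{enumerate}

\subsection{Infection thresholds}

Let $L_u(t)$ be the time that $u$ has spent infected during $[0,t]$. If $v\in\cS(t)$, no pair containing $v$ is exposed, and $x_{uv}(t)=\lambda L_u(t)/d$. By Lemma \ref{lem:bayes} and (F1), every susceptible vertex has the same $\cF$-intensity of infection $h$, where
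\begin{equation}\label{eq:Lambda}
h(t)=\frac\lambda d\sum_{u\in\cI(t)}f\Big(\frac{\lambda L_u(t)}d\Big),\qquad \Lambda(t):=\int_0^th(s)\,ds=\sum_{u}g\Big(\frac{\lambda L_u(t)}d\Big).
\end{equation}
The inequalities $p-g\le f\le p$ give
\begin{equation}\label{eq:h}
\lambda\Big(\frac{I(t)}n-\frac{\Lambda(t)}d\Big)\le h(t)\le\lambda\frac{I(t)}n.
\end{equation}

We may therefore generate the history by Sellke's construction, and then sample $G$ from its conditional law. The initially susceptible vertices $v$ receive i.i.d.\ exponential thresholds $Y_v$ of mean $1$, and $v$ is infected when $\Lambda$ reaches $Y_v$. The infectors and the recoveries are drawn with independent randomness. Given $\cF_T$, for a finite stopping time $T$, the variables $Y_v-\Lambda(T)$, $v\in\cS(T)$, are again i.i.d.\ exponential.

By the Dvoretzky--Kiefer--Wolfowitz inequality, whp
\begin{equation}\label{eq:DKW}
\sup_{t\geq 0}\big|S(t)/n-e^{-\Lambda(t)}\big|\le n^{-1/3}.
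\end{equation}
Let $\nu_1<\nu_2<\cdots$ be the ordered thresholds and $\nu_0=0$. Then
\begin{equation}\label{eq:spacing}
\nu_j-\nu_{j-1}=\frac{\xi_j}{n-a-j},
\end{equation}
with $(\xi_j)$ i.i.d.\ exponential of mean $1$. Both $\sup_j\frac1j\sum_{i\le j}\xi_i$ and $\sup_j|\sum_{i\le j}\xi_i/i-\ln j|$ are almost surely finite for such a sequence, so they are tight in $n$.

\subsection{The main estimate}

The next proposition, proved in Section \ref{sec:main}, expresses the cumulative hazard in terms of the number of recovered vertices.

\begin{prop}\label{prop:main}
Assume \eqref{H}. There are $\cF$-stopping times $\sigma$ and $T$, and an $\cF_\sigma$-measurable variable $W_n\tod W$, with the following properties. Whp $\sigma<T<\infty$, a recovery occurs at time $T$, and $\Lambda(\sigma)\le2\ell^{1/4}$. Moreover $R(T)/n\toP1$,
$$\sup_{\sigma\le t\le T}\Big|\Lambda(t)-\Phi\Big(\ln\frac{R(t)}{W_n}\Big)\Big|\toP0\qquad\text{and}\qquad\Lambda(\infty)-\Lambda(T)\toP0.$$
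\end{prop}

Let $\Pi_n$ be the point process formed by the points $ne^{-Y_v}$. Then $S^{(n)}$ is the number of points of $\Pi_n$ below $ne^{-\Lambda(\infty)}$.

\begin{cor}\label{cor:main}
Under \eqref{H}, $ne^{-\Lambda(\infty)}=(1+\oP)\,\mu_nW_n^{\kappa_n}$. Moreover $(W_n,\Pi_n)\tod(W,\Pi)$, where $\Pi$ is a Poisson process of rate $1$ on $\mathbb R_+$, independent of $W$.
\end{cor}

\begin{proof}
On $[-1,\infty)$ we have $0<\Phi'\le C$ and $|\Phi''|\le C/d$, and $\Phi'(\ell)=\kappa_n+o(1)$. Hence
$$\Lambda(\infty)=\Phi(\ell-\ln W_n)+\oP=\Phi(\ell)-\kappa_n\ln W_n+\oP,$$
which is the first claim. Put $b_n=ne^{-\Lambda(\sigma)}$. Whp $b_n\geq ne^{-2\ell^{1/4}}$, so $S(\sigma)/b_n\toP1$ by \eqref{eq:DKW}. Given $\cF_\sigma$, the points of $\Pi_n$ in $(0,b_n)$ are $S(\sigma)$ independent uniform points. The conditional law of $\Pi_n$ thus converges in probability to the law of $\Pi$. Since $W_n$ is $\cF_\sigma$-measurable, the second claim follows.
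\end{proof}

\section{Large population limit: convergence in distribution}

\begin{proof}[Proof of Theorem \ref{thm:S}]
If $\mu_n\to\mu<\infty$, Corollary \ref{cor:main} gives $S^{(n)}\tod\Pi((0,\mu W^\kappa))$, which is (ii).

Suppose that $\mu_n\to\infty$, and note that $\mu_n=o(n)$. For fixed $w>0$, the variable $\Pi_n((0,\mu_nw))$ is binomial with mean $(1+o(1))\mu_nw$, so $\Pi_n((0,\mu_nw))/\mu_n\toP w$. By monotonicity this is uniform for $w$ in compact sets, and Corollary \ref{cor:main} yields $S^{(n)}/\mu_n\tod W^\kappa$. The vertices that are ever infected form a connected set, so once one of them recovers, all of them eventually do. Whp a recovery occurs and $S^{(n)}>0$, hence $I^{(n)}=0$.

Finally, \eqref{eq:formula} follows from (i) and (ii) by passing to subsequences along which $\kappa_n$ converges and $\mu_n$ converges in $[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
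Let $\cE_n=\min\Pi_n$, so that $(W_n,\cE_n)\tod(W,\cE)$. The largest threshold is $\ell-\ln\cE_n$. We have $\Phi(\ln r_n)=\ell$, $\Phi'(\ln r_n)\to\gamma$ and $|\Phi''|\le C/d$. Therefore
$$y_n:=\Phi^{-1}(\ell-\ln\cE_n)=\ln r_n-\gamma^{-1}\ln\cE_n+\oP.$$
Note also that $\Phi'$ is bounded away from $0$ on $[-1,C\ell]$. Let $\zeta\le\infty$ be the time at which $S$ hits $0$. Whp $\zeta>\sigma$.

If $\zeta\le T$, then $R^{(n)}=R(\zeta)$ and $\Lambda(\zeta)=\Phi(y_n)$. Proposition \ref{prop:main} gives $\ln R^{(n)}=\ln W_n+y_n+\oP$, and of course $R^{(n)}\le n$. If $\zeta>T$, neither $S$ nor $I$ vanishes before $T$, so $R^{(n)}\ge R(T)=(1-\oP)n$. In this case $\Phi(y_n)\ge\Lambda(T)$, which gives $\ln W_n+y_n\ge\ell-\oP$. In both cases,
$$R^{(n)}=(1+\oP)\min\big(n,\ r_nW_n\cE_n^{-1/\gamma}\big),$$
and the theorem follows.
\end{proof}

\section{Critical value for extinction probabilities}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
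If $d\le\ell/2$, the number of isolated vertices of $G$ tends to infinity in probability, so $\PP(\ext)\to0$. This agrees with (i) and (ii). Passing to subsequences, we may thus assume that $d/\ell\to c\in(0,\infty]$ and use \eqref{eq:formula}.

For fixed $\lambda$, the ratio $\ln\mu_n/\ell$ tends to $1-c(1-e^{-\lambda/c})$, read as $1-\lambda$ if $c=\infty$. This limit is positive for $\lambda<\lambda_c(c)$ and negative for $\lambda>\lambda_c(c)$, which proves (i).

Let $\lambda=1$. If $c<\infty$, then $\lambda_c(c)>1$ and both sides of (ii) tend to $0$. If $c=\infty$, then $\kappa_n\to1$, and expanding the exponential in $\Phi$ gives
$$\ln\mu_n=(1+o(1))\frac{\ell^2}{2d}+o(1).$$
Since $\EE[e^{-\mu W}]=(1+\mu)^{-\theta}$, we get (ii).

In (iii), we have $e^{-\lambda_n^*\ell/(d-1)}=1-\ell/d$. Hence
$$\ln\mu_n=-(d-\ell)\big(1-e^{-s_n/(d-1)}\big)\longrightarrow-(1-1/c)s.$$
Also $\lambda\to\lambda_c(c)$ and $\kappa_n\to\kappa(c)$. This proves (iii).
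\end{proof}

\section{Proof of the main estimate}\label{sec:main}

In this section we assume \eqref{H}. By Chernoff's bound, $\Delta\le Cd$ whp. Set
$$M=\exp(\ell^{1/4}),\qquad J(t)=\int_0^t\frac{I(s)}n\,ds=\frac1n\sum_uL_u(t).$$
Note that $M=n^{o(1)}$, that $M$ exceeds every power of $\ell$, and that $\ln M=o(d^{1/3})$. Let $\sigma_j$ be the time of the $j$-th recovery, with $\sigma_0=0$. We divide the evolution at the times
$$T_1=\inf\{t:\Lambda(t)\ge1/M\},\qquad T_2=\inf\{t:\Lambda(t)\ge2\ln M\},$$
$$T_3=\inf\{t:R(t)\ge n/M\},\qquad T_4=\inf\{t:R(t)\ge n-n/M\}.$$
By \eqref{eq:DKW}, whp $n-S(t)\le2n/M$ for $t\le T_1$, and $S(t)\le2n/M^2$ for $t\ge T_2$.

\subsection{The spread of the infection}

\begin{lem}\label{lem:infection}
Whp, $\sigma_1>T_1$, $T_2\le C\ell$, $T_2-T_1\le s_0:=4\lambda^{-1}\ln M$ and $R(T_2)\le\sqrt n$. Uniformly on $[0,T_2]$ we have $\Lambda=(1+\oP)\lambda J$. Whp, for all $t\le T_2$ with $\Lambda(t)\ge1$,
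\begin{equation}\label{eq:intS}
\int_t^{T_2}S(s)\,ds\le Cne^{-\Lambda(t)}.
\end{equation}
\end{lem}

\begin{proof}
Let $t<\sigma_1\wedge T_1$ and $j=I(t)$. Then $\nu_{j-1}\le\Lambda(t)<\nu_j$ and $j\le2n/M$. By \eqref{eq:spacing}, $\Lambda(t)=O_\PP(j/n)$ uniformly in $t$, so \eqref{eq:h} gives $h=(1+\oP)\lambda I/n$. Whp, then, the time spent with $I=j$ is at most $C\xi_j/j$ for every $j$. It follows that $\sigma_1\wedge T_1\le C\ell$ and $J(\sigma_1\wedge T_1)\le C/M$ whp. Before $\sigma_1$, no pair containing a recovered vertex is exposed, so the $\cF$-intensity of $R$ is at most $\theta I/n$. By (F2), $\sigma_1>T_1$ whp.

When $\Delta\le Cd$, the $\cG$-intensity of $R$ is at most $C(R+1)$. By (F4), $R(T_1+s_0)\le\sqrt n$ whp. On the interval $[T_1,T_2\wedge(T_1+s_0)]$ we have $1-e^{-\Lambda}\ge1/(2M)$, so \eqref{eq:DKW} gives $I/n=(1+o(1))(1-e^{-\Lambda})$. On this interval we also have $\Lambda\le(1+2\ln M)(1-e^{-\Lambda})$, and $\ln M=o(d)$. Thus by \eqref{eq:h},
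$$\Lambda'=h=(1+o(1))\lambda I/n=(1+o(1))\lambda(1-e^{-\Lambda}).$$
So $\ln(e^\Lambda-1)$ increases at speed $(1+o(1))\lambda$. It must go from $-\ln M+o(1)$ to $2\ln M+o(1)$, whence $T_2-T_1<s_0$. Integrating $h=(1+\oP)\lambda I/n$ gives the comparison of $\Lambda$ and $J$. Finally, \eqref{eq:intS} holds because $S\le2ne^{-\Lambda}$ and $\Lambda'\ge\lambda/2$ on $[t,T_2]$.
\end{proof}

\subsection{The first recoveries}

\begin{lem}\label{lem:first}
There are integers $k_n\to\infty$ such that $\sigma:=\sigma_{k_n}$ satisfies $\sigma<T_2$ whp and
$$W_n:=R(\sigma)e^{-J(\sigma)}\tod W.$$
(We set $W_n=1$ if $\sigma=\infty$.) In particular $\Lambda(\sigma)\toP\infty$.
\end{lem}

\begin{proof}
Fix $k$, and let $Q$ be the $\cF$-intensity of $R$. We claim that
\begin{equation}\label{eq:Q}
\int_0^{\sigma_k\wedge T_2}\Big|Q-(R+\alpha)\frac In\Big|\,dt\toP0.
\end{equation}
Whp the interval $[0,T_1]$ contributes at most $\theta J(T_1)\le C/M$.

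Call a vertex \emph{bad} at time $t$ if it was infected by time $T_1$, or if more than $\sqrt d$ of the pairs containing it have carried an infection by time $t$. Whp there are never more than $2n\delta_n$ bad vertices, where $\delta_n=1/M+d^{-1/2}$. A vertex that is not bad when it recovers never becomes bad.

Consider a time $t\in[T_1,\sigma_k\wedge T_2)$ at which no recovered vertex is bad. An exposed pair between $\cR$ and $\cI$ must have carried an infection, so there are at most $(a+k)\sqrt d$ such pairs. Each has intensity $1/d$, and every other pair has intensity at most $p/d=1/n$. The intensity of recoveries of bad vertices is therefore at most $C_k\delta_n$. As $s_0\delta_n\to0$, (F2) shows that whp no bad vertex recovers by time $\sigma_k\wedge T_2$.

The same count gives $Q\le(R+\alpha)I/n+C_k\delta_n$. Conversely, if $u\in\cR$ and $v\in\cI$ are not bad, then $x_{uv}\le Cs_0/d$, because neither was infected by time $T_1$. Since $f(x)\ge pe^{-x}$, we get $Q\ge(R+\alpha)I/n-C_k(\delta_n+s_0/d)$. Now \eqref{eq:Q} follows from $s_0(\delta_n+s_0/d)\to0$.

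Let $\xi_j'$ be the exponential variable associated by (F3) with the interval $[\sigma_j,\sigma_{j+1})$. On that interval $R+\alpha=\theta+j$. By \eqref{eq:Q}, $J(\sigma_k\wedge T_2)$ is tight, whereas $J(T_2)\toP\infty$ by Lemma \ref{lem:infection}. Hence $\sigma_k<T_2$ whp, and
$$J(\sigma_k)=\sum_{j<k}\frac{\xi_j'}{\theta+j}+\oP.$$
The $m$-th moment of $(a+k)\exp(-\sum_{j<k}\xi_j'/(\theta+j))$ is
$$(a+k)^m\prod_{j<k}\frac{\theta+j}{\theta+j+m}\ \xrightarrow[k\to\infty]{}\ \frac{\Gamma(\theta+m)}{\Gamma(\theta)}=\EE[W^m].$$
The Gamma law is determined by its moments, so a diagonal argument provides $k_n$. Finally, $J(\sigma)=\ln(a+k_n)-\ln W_n\toP\infty$, and $\Lambda(\sigma)=(1+\oP)\lambda J(\sigma)$.
\end{proof}

\subsection{The growth of the recovered set}

Let $Z$ be a set of at most $\ell^3$ vertices, independent of $G$. A nonempty set $U$ of vertices is \emph{rooted} if every component of the subgraph induced on $U$ meets $Z$. Let $\beta(U)$ be the number of vertices within distance $2$ of $U$. The following technical lemma is proved in Section \ref{sec:tech}.

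\begin{lem}\label{lem:graph}
Whp the following estimates hold uniformly over all rooted sets $U$, where $m=|U|$.
\begin{enumerate}
\item[(i)] If $m\le n-n/M$, then $e(U,U^c)=(1+O(d^{-1/3}))\,pm(n-m)$.
\item[(ii)] If $d\le\ell^4$ and $m\le2n/M$, then $\beta(U)=(1+o(1))d^2m$ and
$$\sum_{v\notin U}\frac{e(v,U)}d\cdot\frac{\beta(U\cup\{v\})-\beta(U)}{\beta(U)}=1-\frac{1+o(1)}d.$$
\end{enumerate}
\end{lem}

To apply it, realize the spontaneous recoveries by Poisson clocks of rate $\alpha/n$ attached to the vertices, independent of $G$. Let $Z$ consist of $\cR(0)$ and of the vertices whose clock rings before time $\ell^2$. Whp $|Z|\le\ell^3$. Every nonempty $\cR(t)$ with $t\le\ell^2$ is rooted, so whp all these sets satisfy the estimates of Lemma \ref{lem:graph}.

\begin{lem}\label{lem:growth}
Whp $T_4\le C\ell$ and $T_4-T_3\le3\ln M$. Moreover,
$$\sup_{\sigma\le t\le T_4}\Big|\ln\frac{R(t)}{W_n}-\Big(1-\frac1d\Big)J(t)\Big|\toP0.$$
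\end{lem}

\begin{proof}
Write $k=k_n$ and $T'=T_4\wedge\ell^2$. Whp $\sigma<T_2<T_3$ and $T_2\le C\ell$.

\emph{Step 1: the susceptible vertices are negligible.} Put
$$\varepsilon(t)=\frac{n\,e(\cR,\cS)}{dR(n-R)}+\frac S{n-R}.$$
We claim that $\int_\sigma^{T'}\varepsilon\toP0$. Consider the second term. By \eqref{eq:intS}, its integral over $[\sigma,T_2]$ is whp at most $Ce^{-\Lambda(\sigma)}$. On $[T_2,T')$ it is at most $2/M$. Its integral therefore tends to $0$ in probability. By Lemma \ref{lem:bayes}, $\EE[e(\cR,\cS)\mid\cF_t]\le pRS$, so the conditional expectation of the first term is at most the second. Stop when the integral of the second term reaches a given $\delta>0$. By Fubini's theorem, the integral of the first term up to that time has expectation at most $\delta$. The claim follows from Markov's inequality.

\emph{Step 2: a martingale estimate.} Let $w(U,v)$ be weights determined by $G$, with $|w(U,v)|\le C/\min(|U|,n-|U|)$. When $v$ recovers at time $s$, give this event the weight $w(\cR(s-),v)$. Let $X(t)$ be the total weight of the recoveries in $(\sigma,t]$. Then, uniformly for $t\in[\sigma,T']$,
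\begin{equation}\label{eq:mart}
X(t)=\int_\sigma^t\sum_{v\in\cI}w(\cR,v)\Big(\frac{e(v,\cR)}d+\frac\alpha n\Big)\,ds+\oP.
\end{equation}
Indeed, the difference between $X$ and the integral is a $\cG$-martingale. Each value of $R$ is left at most once, so its quadratic variation up to $T'$ is at most
$$\sum_{k\le m<n-n/M}\frac{C}{\min(m,n-m)^{2}}\le C\Big(\frac1k+\frac Mn\Big),$$
and Doob's inequality applies.

\emph{Step 3: first order.} By Lemma \ref{lem:graph} (i), whp on $[\sigma,T')$ the total $\cG$-intensity of recoveries is
$$\frac{e(\cR,\cR^c)-e(\cR,\cS)}d+\frac{\alpha I}n=\frac{R(n-R)}n\Big(1+O\Big(d^{-1/3}+\frac1R+\varepsilon\Big)\Big).$$
Apply \eqref{eq:mart} with $w=1/|U|+1/(n-|U|)$. Uniformly for $\sigma\le s\le t\le T'$, we obtain
$$\ln\frac{R(t)}{n-R(t)}-\ln\frac{R(s)}{n-R(s)}=(1+o(1))(t-s)+\oP.$$
Whp this implies $T'-\sigma\le2\ell$, hence $T'=T_4\le C\ell$. It also implies $T_4-T_3\le3\ln M$ and $1/R(t)\le1/n+2e^{-(t-\sigma)/2}/k$. In particular $\int_\sigma^{T_4}dt/R\toP0$.

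Now apply \eqref{eq:mart} with $w=1/|U|$. Since $(n-R)/n=I/n+O(\varepsilon)$, uniformly for $\sigma\le s\le t\le T_4$,
\begin{equation}\label{eq:crude}
\ln R(t)-\ln R(s)=J(t)-J(s)+O\big(d^{-1/3}(t-s)\big)+\oP.
\end{equation}
Recall that $\ln(R(\sigma)/W_n)=J(\sigma)$. If $d>\ell^4$, then $d^{-1/3}\ell\to0$ and $J(T_4)/d\toP0$, so \eqref{eq:crude} proves the lemma.

\emph{Step 4: second order, when $d\le\ell^4$.} Take
$$w(U,v)=\frac{\beta(U\cup\{v\})-\beta(U)}{\beta(U)}.$$
By Lemma \ref{lem:graph} (ii), whp $0\le w(\cR,v)\le(1+\Delta+\Delta^2)/\beta(\cR)\le C/R$ on $[\sigma,T_3]$. Truncating $w$ at $C/|U|$ therefore changes nothing there, and \eqref{eq:mart} applies. On this interval, $X(t)=\ln\beta(\cR(t))-\ln\beta(\cR(\sigma))+O(1/k)$, and the integrand in \eqref{eq:mart} equals
$$1-\frac{1+o(1)}d+O\Big(\varepsilon+\frac1R\Big).$$
Since $T_3-\sigma\le2\ell\le Cd$ and $\beta(\cR)=(1+o(1))d^2R$, we get
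$$\ln R(t)-\ln R(\sigma)=\Big(1-\frac1d\Big)(t-\sigma)+\oP\qquad\text{uniformly on }[\sigma,T_3].$$
On the same interval, $J(t)-J(\sigma)=t-\sigma+\oP$, by Step 1 and because $R/n\le2/M$. Also $J(\sigma)\le J(T_2)\le C\ln M=o(d)$ whp. This proves the lemma on $[\sigma,T_3]$. The interval $[T_3,T_4]$ has length at most $3\ln M=o(d^{1/3})$, so \eqref{eq:crude} extends the estimate to it.
\end{proof}

\subsection{From infectious periods to the hazard}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $\sigma$ and $W_n$ from Lemma \ref{lem:first}, and $T=T_4$. Only the last two assertions remain to be proved.

Let $F(y)=d(1-e^{-\lambda y/d})$. For $0\le y\le\ell^2$ we have $g(\lambda y/d)=F(y)/n+O(\ell^4/n^2)$. By \eqref{eq:Lambda}, whp and uniformly for $t\le T_4$,
$$\Lambda(t)=\frac1n\sum_uF(L_u(t))+o(1).$$
The average of the numbers $L_u(t)$ is $J(t)$. All but $O(n/M)$ vertices are infected during $(T_1,T_2]$ and recover during $(T_3,T_4]$. For any two such vertices, the values of $L_u(t)$ differ by at most $(T_2-T_1)+(T_4-T_3)\le C\ln M$. For the other vertices, $L_u(t)\le C\ell$. Hence
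$$\frac1n\sum_u\big(L_u(t)-J(t)\big)^2\le C\ln^2M+\frac{C\ell^2}M=o(d).$$
As $|F''|\le\lambda^2/d$, Taylor's formula gives
$$\Lambda(t)=F(J(t))+o(1)=\Phi\big((1-1/d)J(t)\big)+o(1).$$
The function $\Phi$ is $C$-Lipschitz on $[-1,\infty)$, so Lemma \ref{lem:growth} yields the uniform estimate on $[\sigma,T]$.

It remains to bound $\Lambda(\infty)-\Lambda(T_4)$. Only the vertices outside $\cR(T_4)$ contribute, and there are at most $n/M$ of them. If $d\le\ell^4$, each contributes at most $-\ln(1-p)\le2p$, for a total of at most $2d/M\to0$.

If $d>\ell^4$, then $x_{uv}(T_4\wedge\ell^2)\le C\ell^2/d\to0$ for all pairs. By Lemma \ref{lem:bayes}, Chernoff's bound and a union bound, whp every $v\notin\cR(T_4)$ has at least $d/2$ neighbors in $\cR(T_4)$. On this $\cG_{T_4}$-measurable event, such a vertex recovers at rate at least $1/2$ whenever it is infected after $T_4$. So its expected remaining infectious time is at most $2$. By \eqref{eq:h}, on this event,
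$$\EE[\Lambda(\infty)-\Lambda(T_4)\mid\cG_{T_4}]\le2\lambda/M,$$
which completes the proof.
\end{proof}

\section{Proof of the technical lemma}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Condition on $Z$. For each set $U$, let $A_U$ be an event that depends only on the pairs not contained in $U$. We first check that, for every $p$,
\begin{equation}\label{eq:union}
\PP\big(A_U\text{ holds for some rooted }U\text{ of size }m\big)\le\big(e(|Z|+d)\big)^m\max_{|U|=m}\PP(A_U).
\end{equation}
A rooted set is spanned by a forest of $G$ whose trees have their roots in $Z$. Choosing the roots, the other vertices and their parents, we see that there are at most $|Z|^in^{m-i}m^{m-i}/(m-i)!$ possible forests with $m$ vertices and $i$ roots. Each is present with probability $p^{m-i}$, independently of the corresponding $A_U$. Since $m^{m-i}/(m-i)!\le e^m$, summing over $i$ gives \eqref{eq:union}.

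\emph{(i)} The variable $e(U,U^c)$ is binomial with mean $pm(n-m)\ge d\min(m,n-m)/2$. By Chernoff's bound, its relative deviation exceeds $d^{-1/3}$ with probability at most $2\exp(-d^{1/3}\min(m,n-m)/6)$. For $m\le n/2$, we sum \eqref{eq:union} over $m$ and use $\ln(\ell^3+d)=o(d^{1/3})$. For $n/2<m\le n-n/M$, there are at most $(eM)^{n-m}$ sets of size $m$, and we use $\ln M=o(d^{1/3})$.

\emph{(ii)} Fix $U$ of size $m\le2n/M$. Let $V_i$ be the set of vertices at distance exactly $i$ from $U$, and let $z_i=e(V_{i-1},V_i)-|V_i|\geq 0$. We show that, outside an event of probability at most $Ce^{-m\ell^{1/8}/4}$,
\begin{equation}\label{eq:layers}
\big|e(V_{i-1},V_i)-d|V_{i-1}|\big|\le d^{i/2+1/4}m\quad\text{and}\quad z_i\le\ell^{-1/8}m\qquad(i=1,2,3).
\end{equation}
Suppose that \eqref{eq:layers} holds for the indices below $i$, so that $|V_j|\le(2d)^jm$ for $j<i$. Given $V_0,\dots,V_{i-1}$ and the pairs examined to find them, the pairs between $V_{i-1}$ and the remaining vertices are independent edges with probability $p$. Thus $e(V_{i-1},V_i)$ is binomial, with mean $d|V_{i-1}|+O(d^5m/M)=d|V_{i-1}|+o(m)$ and variance at most $4d^im$. By Bernstein's inequality, the first bound in \eqref{eq:layers} fails with probability at most $2e^{-m\sqrt d/C}$.

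Next, $z_i$ is a sum of at most $n$ independent copies of $(B-1)_+$, where $B$ is binomial with mean $x\le4d^3m/n$. For large $n$ we have $x\sqrt M\le1$, so
$$\EE\big[M^{(B-1)_+/2}\big]\le1+\sum_{j\ge2}\frac{x^jM^{(j-1)/2}}{j!}\le1+x^2\sqrt M\le1+\frac mn.$$
By Markov's inequality, the second bound fails with probability at most $\exp(m-m\ell^{1/8}/2)$. This proves the claim.

The event \eqref{eq:layers} does not depend on the edges inside $U$, and $\ln(\ell^3+d)=O(\ln\ell)$. By \eqref{eq:union}, whp \eqref{eq:layers} holds for all rooted sets of size at most $2n/M$. For these sets,
$$|V_1|=(1+o(1))dm,\qquad|V_2|=(1+o(1))d^2m,\qquad|V_3|=d|V_2|+o(d^2m).$$
In particular $\beta(U)=|V_2|+(1+o(1))dm=(1+o(1))d^2m$.

For $v\in V_1$, the increment $\beta(U\cup\{v\})-\beta(U)$ is the number of vertices of $V_3$ at distance $2$ from $v$. Let $P_i$ count the paths $v_0v_1\cdots v_i$ with $v_j\in V_j$ for all $j$. Then
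$$|V_3|\le\sum_{v\notin U}e(v,U)\big(\beta(U\cup\{v\})-\beta(U)\big)\le P_3.$$
Every vertex of $V_{i-1}$ is the end of at least one path counted by $P_{i-1}$, and has at most $\Delta$ neighbors. Hence $P_i-|V_i|\le\Delta(P_{i-1}-|V_{i-1}|)+z_i$, with $P_0=|V_0|$. Since $\Delta\le Cd$ whp,
$$P_3-|V_3|\le\Delta^2z_1+\Delta z_2+z_3=o(d^2m).$$
The sum above, divided by $d$, is therefore
$$|V_2|+o(dm)=\beta(U)-(1+o(1))dm=\Big(1-\frac{1+o(1)}d\Big)\beta(U).\qedhere$$
\end{proof}

\section{Slowly diverging degrees}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We do not count the extra vertex. Its only effect is that $o$ also recovers spontaneously, at rate $1/d$. Lemma \ref{lem:bayes} and \eqref{eq:Lambda}--\eqref{eq:spacing} remain valid with $a=0$, and they do not require \eqref{H}. By \eqref{eq:DKW}, it suffices to show that $\Lambda(\infty)\ge K$ whp for every fixed $K$. Let
$$N(t)=n-S(t),\qquad\tau=\inf\{t:\Lambda(t)\ge K\text{ or }R(t)>N(t)/4\}.$$

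\emph{Step 1: the infection grows exponentially until $\tau$.} By \eqref{eq:DKW}, whp $S\ge e^{-K}n/2$ up to time $\tau$. For the values $j$ that $N$ takes up to that time, \eqref{eq:spacing} gives $\nu_j-\nu_{j-1}\le2e^K\xi_j/n$. As $d\to\infty$, whp $\nu_j\le dj/(4n)$ for all these $j$. Since $\Lambda<\nu_N$ and $I\ge3N/4$ before $\tau$, \eqref{eq:h} gives $h\ge\lambda N/(2n)$. So the time spent with $N=j$ before $\tau$ is at most $A\xi_j/j$, where $A=4e^K/\lambda$. Consequently, whp
\begin{equation}\label{eq:N}
\tau\le2A\ell\qquad\text{and}\qquad N(t)\ge e^{t/A}/B_n\quad(t\le\tau),
\end{equation}
for a tight sequence $(B_n)$. Put $\eta=\min(1,1/A)/10$ and $\tau'=\tau\wedge\inf\{t:N(t)\ge n^{1-\eta}\}$. Summing the same bounds over $j\geq n^{1-\eta}$ gives $\tau-\tau'\le\ell/5$ whp.

\emph{Step 2: the pursuit along the infection tree is slow.} The edges that have carried an infection form a tree rooted at $o$. Let $\tau''$ be the time of the first recovery carried by a pair of vertices of $G$ not previously exposed. Before $\tau''$, the set $\cR$ is empty or is a subtree containing $o$. For a non-susceptible vertex $v$, let $D(v)$ be the number of infected vertices on the tree path from $o$ to $v$, endpoints included. Set
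$$w=d^{-1/2},\qquad V(t)=\sum_{v\notin\cS(t)}w^{D(v)}.$$
Then $V(0)=w$, and $R\le V$ before $\tau''$.

An infected vertex $u$ makes new infections with $\cF$-intensity at most $\lambda$, and each adds $w^{D(u)+1}$ to $V$. Apart from the recovery at time $\tau''$, only the vertices with $D(v)=1$ can recover, each with intensity $1/d$. Such a recovery multiplies by $1/w$ the terms of $V$ in the subtree of $v$, and these subtrees are disjoint. The drift of $V$ is thus at most $(\lambda w+1/(wd))V=(\lambda+1)wV$. So $e^{-(\lambda+1)wt}V(t)\mathbf 1_{\{t<\tau''\}}$ is a nonnegative supermartingale started at $w$. By the maximal inequality, whp
\begin{equation}\label{eq:V}
R(t)\le\sqrt w\,e^{(\lambda+1)wt}\qquad\text{for all }t<\tau''.
\end{equation}
For $t\le2A\ell$ the right-hand side is at most $n^{o(1)}$. Recoveries through unexposed pairs have intensity at most $RI/n$. Their compensator at time $\tau'\wedge\tau''$ is therefore at most $2A\ell\,n^{-\eta+o(1)}$ whp, and (F2) gives $\tau''>\tau'$ whp. Comparing \eqref{eq:N} and \eqref{eq:V}, and using $w\to0$, we find that whp $R\le N/4$ on $[0,\tau']$ and $R(\tau')\le n^{o(1)}$.

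\emph{Step 3: conclusion.} Apply \eqref{eq:union} with $Z=\{o\}$ and the Chernoff bound $\PP(e(U,U^c)>2d|U|)\le e^{-d|U|/3}$. Whp, every connected set $U$ containing $o$ satisfies $e(U,U^c)\le2d|U|$. The set $\cR$ is always empty or of this form, so the $\cG$-intensity of $R$ is at most $2(R+1)$. By (F4), $R(\tau'+\ell/5)\le\sqrt n$ whp. If $\tau'<\tau$, then $N\ge n^{9/10}$ on $[\tau',\tau]$. In all cases, whp $R(\tau)\le N(\tau)/4$ and $\tau<\infty$, which forces $\Lambda(\tau)=K$.
\end{proof}

\section{Extensions}

We end with three questions. Our probabilities are averaged over the graph. This makes no difference when the limit is $0$ or $1$, but we have not proved that $\PP(\ext\mid G)$ concentrates inside the critical window. It would also be interesting to know for which deterministic graphs of large degree the limit $1/2$ holds; Lemma \ref{lem:bayes} is not available there. Finally, the moments of $S^{(n)}$ and $I^{(n)}$ depend on rare events that our estimates discard. On the complete graph, such events produce the transitions at $\lambda=1/2$ and $\lambda=(\sqrt5-1)/2$ found in \cite{Kor15}. Where do these transitions move when $np\sim c\ln n$?

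\end{document}
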